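\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\LDC}{\mathsf{LDC}}
\newcommand{\DEC}{\mathsf{DEC}}
\newcommand{\Had}{\mathsf{Had}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\lead}{\mathsf{leader}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Error Correction for Message Streams by a Single Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice encodes a message $x\in\{0,1\}^n$, and Bob reads a corrupted copy of the encoding in one pass. Gupta and Zhang proved that an encoding of length $n^{4+\delta}$ lets Bob evaluate any streaming algorithm on $x$ with polylogarithmic overhead in space, even when a $\frac14-\eps$ fraction of the bits are flipped adversarially. Their decoder is recursive. Gupta, Guruswami and Singhal later achieved length $n^{2+\delta}$ using local list decoding.

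We give a short proof of the theorem of Gupta and Zhang, also with length $n^{2+\delta}$, that uses neither recursion nor list decoding. Alice repeats a Reed--Muller codeword. Bob labels each copy by decoding it along a fixed random curve, holds one running majority vote on the labels, and restarts his algorithm whenever the leader changes. Apart from one sampling estimate, the analysis is deterministic.
\end{abstract}

\section{Introduction}

Suppose that Bob has a small-space algorithm $A$ that reads a string from left to right, and that he wants to run it on a string $x$ held by Alice. Alice does not know $A$, and an adversary may flip a constant fraction of whatever she sends. An ordinary error-correcting code protects $x$, but Bob has no room to store a codeword. He has to extract $x_1,x_2,\dots$ in order as the transmission goes by, although any particular stretch of it may have been replaced entirely.

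Gupta and Zhang~\cite{GZ} showed that this is possible for every error rate below $\frac14$. In this paper we give a simpler proof of their theorem. It rests on the observation that Bob can start running $A$ before he knows which parts of the stream to believe, provided that he starts over when he changes his mind.

\subsection{The Model}

We use the model of~\cite{GZ}. A \emph{noise resilient transformation} is a pair $(\enc,B)$:
\begin{itemize}
\item The map $\enc:\{0,1\}^n\to\{0,1\}^m$ is Alice's encoding. It does not depend on Bob's algorithm.
\item The map $B$ turns each deterministic streaming algorithm $A$, with domain $X\subseteq\{0,1\}^n$ and given space and time bounds, into a randomized streaming algorithm $B_A$ on $m$-bit inputs.
\end{itemize}
The adversary chooses the received word $z$ knowing $x$, $A$ and the scheme, but not Bob's coins. Bob succeeds if $B_A(z)=A(x)$.

\subsection{Our Results}

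\begin{theorem}\label{thm:main}
Fix $\eps\in(0,\frac14)$ and $\delta\in(0,1]$. For every $n\ge2$ there is an explicit noise resilient transformation with $n^2\le m=O_{\eps,\delta}(n^{2+\delta})$ and the following guarantees. Let $A$ be a deterministic streaming algorithm on $X\subseteq\{0,1\}^n$ with space $s$ and time $t$.
\begin{itemize}
\item $B_A$ uses space $O(s)+O_{\eps,\delta}\big((\log n)^{O(1/\delta)}\big)$ and time $O_{\eps,\delta}(m+t)$.
\item If $x\in X$ and $z$ differs from $\enc(x)$ in at most $(\frac14-\eps)m$ positions, then $B_A(z)=A(x)$ with probability at least $1-2^{-\log^2n}$.
\end{itemize}
\end{theorem}

The main theorem of Gupta and Zhang~\cite[Theorem 1.1]{GZ} has the same error resilience, with length $O_\eps(n^{4+\delta})$, space $s\cdot O_\eps((\log n)^{O(1/\delta)})$, time $m\cdot O_{\eps,\delta}(1+t/n^2)$ and failure probability $2^{-\Omega_\eps(\log^2n)}$. Since $m\ge n^2$ gives $m+t\le m(1+t/n^2)$, Theorem~\ref{thm:main} implies all of these bounds. In fact its case $\delta=1$, in which the constants depend only on $\eps$, already does so. General $\delta$ also recovers the length $n^{2+\delta}$ that they obtain separately for linear algorithms.

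\subsection{Discussion of Earlier Proofs}

We know of two earlier proofs. Both have Alice repeat a concatenated Reed--Muller codeword, and so does ours. The difference lies in the decoder.
\begin{itemize}
\item Gupta and Zhang~\cite{GZ} split the computation of $A$ recursively and schedule the pieces by random permutations. Each piece has its own weighted vote on a state of $A$, and a change in one vote resets the later ones. The analysis is a double induction, with martingale estimates at every level.
\item Gupta, Guruswami and Singhal~\cite{GGS} gave the proof closest to ours, and the near-quadratic length is due to them. Their decoder first learns secret positions of the codeword by local correction with confidences. It then uses these values to test the remaining copies and to decode from them. Those copies may all have error rate close to $\frac12$, so the second phase needs another local decoder, based on list decoding with advice.
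\end{itemize}
Our decoder has one phase and one vote. Its only decoding primitive is unique decoding of a code of polylogarithmic length. We cite Forney's algorithm for this, and we need it only for the time bound: exhaustive search would give every other claim of Theorem~\ref{thm:main}.

The extra work in~\cite{GGS} yields more than the theorem of~\cite{GZ} asks for. Their decoder writes $x$ to a write-only tape, and so never retracts a bit, whereas ours may abandon $O(1/\eps)$ runs of $A$. They also trade length against space. We do not reprove these extensions.

\subsection{Related Works}

\paragraph{Majority Votes.}
Our vote is the weighted form of the Boyer--Moore algorithm~\cite{BM}. The same update rule, and its analysis through signed confidences, appear in~\cite{GZ}, where the candidates are states of $A$. Weighting a decoded word by its margin inside the decoding radius goes back to Forney~\cite{Forney}.

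\paragraph{Polynomial Codes.}
Low-degree extensions~\cite{BFLS}, decoding along random curves~\cite{GS}, and the use of curves as samplers~\cite{TU,Guo} are standard. Our sampling estimate is a crude form of the moment bound in~\cite{BR}. Identifying a polynomial by its values at a few random places is familiar from local list decoding~\cite{STV}, and the idea of testing copies in a stream against a secret sample comes from~\cite{GGS}. Our contribution is the way these pieces are combined: the sample is a small codeword that can be voted on as a whole, and $A$ runs while the vote is still open.

\section{Overview of Techniques}

Alice sends $O(n/\eps)$ copies of a locally decodable encoding of $x$. We call the received copies \emph{blocks}. By averaging, more than $n$ blocks have error rate noticeably below $\frac14$. If Bob could recognize them, he would decode one new bit of $x$ from each and pass it to $A$. The obstacle is that a bad block can be a flawless encoding of some other message.

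\paragraph{Tagging the blocks.}
Bob fixes one random low-degree curve and decodes every block along it. The result is a short univariate polynomial, the \emph{tag} of the block. Its \emph{weight} is roughly $\frac14$ minus the fraction of bits that he had to correct. The \emph{true tag} is the tag of an uncorrupted block. Because the curve samples the errors accurately, two things hold.
\begin{enumerate}
\item A block that has the true tag and positive weight has few errors, so Bob can decode any bit of $x$ from it.
\item The true tag outweighs all other tags combined, by a margin of at least $2n$.
\end{enumerate}

\paragraph{Following the leader.}
The Boyer--Moore vote stores a leading tag and a counter. Bob acts as though the current leader were the true tag. He feeds $A$ from blocks that support the leader, and he discards his run of $A$ when the leader is replaced. By the second fact, the true tag is the final leader and the counter ends at $2n$ or more. The counter was below $1$ when that tag last took the lead, so at least $n$ supporting blocks arrived \emph{afterwards}. By the first fact, these blocks supply $x_1,\dots,x_n$ correctly.

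\paragraph{Outline.}
Section~\ref{sec:prelims} recalls the short code. Section~\ref{sec:ldc} defines the long code and proves the sampling estimate. Section~\ref{sec:general} gives the decoder and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. For bit strings of equal length, $\Delta(y,y')$ is the \emph{fraction} of positions in which they differ.

\subsection{Error-Correcting Codes}

Let $q$ be a power of $2$, let $\F=\F_q$, and let $\F^*=\F\setminus\{0\}$. The Hadamard encoding $\Had(a)\in\{0,1\}^q$ of $a\in\F$ lists the values at $a$ of all $\F_2$-linear maps $\F\to\F_2$. Distinct elements have encodings at distance exactly $\frac12$.

Let $0<\beta<1$, and let $D\le\beta(q-1)$ be a nonnegative integer. For a polynomial $g\in\F[\lambda]$ of degree at most $D$, put
\[
C(g)=\big(\Had(g(\lambda))\big)_{\lambda\in\F^*}\in\{0,1\}^{q(q-1)}.
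\]
Two distinct such polynomials agree on at most $D$ points, so
\begin{equation}\label{eq:dist}
\Delta(C(g),C(g'))\ge\frac{1-\beta}{2}\qquad\text{for }g\ne g'.
\end{equation}
This is a concatenated Reed--Solomon code, and generalized minimum distance decoding corrects it up to half of this bound.

\begin{theorem}[Forney~\cite{Forney}]\label{thm:gmd}
There is a deterministic $\poly(q)$-time algorithm $\DEC$ that maps every $y\in\{0,1\}^{q(q-1)}$ to a polynomial of degree at most $D$, such that $\DEC(y)=g$ whenever $\deg g\le D$ and $\Delta(y,C(g))<\frac{1-\beta}{4}$.
\end{theorem}

\section{Local Decoding Along One Curve}\label{sec:ldc}

\paragraph{Parameters.}
Let $\beta=1/\lceil5/\eps\rceil$, so that $5\beta\le\eps$. The number of blocks will be $M=2n/\beta$. Let $k$ be the least even integer with $k\ge\log^2n+\log(Mn)$, and set
\[
K=k^2/\beta^2,\qquad h=\big\lceil(2K)^{2/\delta}\big\rceil,\qquad v=\lceil\log_hn\rceil,\qquad D=k^2h.
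\]
Let $q$ be the least power of $2$ greater than $Kh$. Then
\begin{equation}\label{eq:params}
v\le k,\qquad q-1\ge k^2/\beta^2,\qquad D\le\beta(q-1),\qquad q\le2Kh\le h^{1+\delta/2}.
\end{equation}
Since $k=O_\eps(\log^2n)$, both $h$ and $q$ are $O_{\eps,\delta}((\log n)^{O(1/\delta)})$.

\paragraph{The code.}
Identify $\{0,\dots,h-1\}$ with a subset $H\subseteq\F$. For $i\in[n]$, let $a_i\in H^v$ be the vector of base-$h$ digits of $i-1$. Given $x$, interpolation yields a unique polynomial $f:\F^v\to\F$, of degree less than $h$ in each variable, that equals $x_i$ at each $a_i$ and $0$ on the rest of $H^v$. Define
\[
\LDC(x)=\big(\Had(f(p))\big)_{p\in\F^v}\in\{0,1\}^N,\qquad N=q^{v+1}.
\]
We regard any $w\in\{0,1\}^N$ as a table with entries $w(p)\in\{0,1\}^q$ for $p\in\F^v$.

\paragraph{Views.}
Choose $u_1,\dots,u_k\in\F^v$ uniformly and independently, and let $\gamma(\lambda)=\sum_{j=1}^k\lambda^ju_j$. The $i$th \emph{view} of $w$ is its restriction to the translate of this curve by $a_i$. We write
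\[
\view_i(w)=\big(w(a_i+\gamma(\lambda))\big)_{\lambda\in\F^*},\qquad g_i(\lambda)=f(a_i+\gamma(\lambda)).
\]
The polynomial $g_i$ has degree at most $kvh\le D$, and
\[
\view_i(\LDC(x))=C(g_i),\qquad g_i(0)=x_i.
\]
The next lemma says that a view has nearly the same error rate as the whole word.

\begin{lemma}\label{lem:sample}
For any fixed $x\in\{0,1\}^n$, $w\in\{0,1\}^N$ and $i\in[n]$,
\[
\Pr_\gamma\Big[\,\big|\Delta(\view_i(w),C(g_i))-\Delta(w,\LDC(x))\big|>\beta\,\Big]\le2^{-k}.
\]
\end{lemma}

\begin{proof}
For distinct nonzero $\lambda_1,\dots,\lambda_k$, the matrix $(\lambda_r^j)_{r,j\in[k]}$ is invertible. Hence the $\ell=q-1$ points $p_\lambda=a_i+\gamma(\lambda)$, for $\lambda\in\F^*$, are uniform in $\F^v$ and $k$-wise independent. The variables
\[
Y_\lambda=\Delta\big(w(p_\lambda),\Had(f(p_\lambda))\big)-\Delta(w,\LDC(x))
\]
are therefore $k$-wise independent, have mean $0$, and lie in $[-1,1]$. The event in the lemma is $|\sum_\lambda Y_\lambda|>\beta\ell$.

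In the expansion of $\E[(\sum_\lambda Y_\lambda)^k]$, a term vanishes if some index occurs in it exactly once. Every other term is at most $1$ and has all its indices in some set of size $k/2$, so there are at most $\ell^{k/2}(k/2)^k$ such terms. As $k$ is even, Markov's inequality and~\eqref{eq:params} bound the probability by
\[
\frac{\ell^{k/2}(k/2)^k}{(\beta\ell)^k}=\Big(\frac{k}{2\beta\sqrt\ell}\Big)^k\le2^{-k}.\qedhere
\]
\end{proof}

\section{Noise Resilient Streaming by Majority Vote}\label{sec:general}

\subsection{Statement of Algorithm}

\begin{definition}
The encoding $\enc(x)$ consists of $M$ consecutive copies of $\LDC(x)$, so $m=MN$.
\end{definition}

\paragraph{Description.}
Let $\rho=\frac14-3\beta$. Bob keeps a leading tag, a counter $c\ge0$, and a run of $A$ that has consumed $i$ bits. From each block he records view $1$, which determines the tag, and view $i+1$, which determines the next input bit. He feeds $A$ only while $c>n$. The sole purpose of this threshold is to save time by keeping the number of runs constant.

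\begin{algorithm}[H]
\caption{The decoder $B_A$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{input} a stream $z=w_1\cdots w_M$, with each $w_b\in\{0,1\}^N$.
\State Sample $\gamma$, and set $(\lead,c,i)\gets(\bot,0,0)$.
\For{$b=1,\dots,M$}
  \State Read $w_b$, recording $\view_1(w_b)$ and, if $i<n$, also $\view_{i+1}(w_b)$.
  \State $\tau_b\gets\DEC(\view_1(w_b))$ \Comment{tag}
  \State $\mu_b\gets\max\{0,\ \rho-\Delta(\view_1(w_b),C(\tau_b))\}$ \Comment{weight}
  \If{$\tau_b=\lead$}
    \State $c\gets c+\mu_b$
    \If{$\mu_b>0$ and $c>n$ and $i<n$}
      \State $g\gets\DEC(\view_{i+1}(w_b))$
      \State Feed $g(0)$ to $A$, starting a new run if $i=0$, and set $i\gets i+1$.
    \EndIf
  \Else
    \State $c\gets c-\mu_b$
    \If{$c<0$}
      \State Set $(\lead,c,i)\gets(\tau_b,-c,0)$ and discard the run of $A$. \Comment{reset}
    \EndIf
  \EndIf
\EndFor
\State \textbf{output} the result of the current run of $A$, or an arbitrary value if it has none.
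\end{algorithmic}
\end{algorithm}

A value $g(0)\notin\{0,1\}$ is fed as $0$. A run on wrongly decoded bits may leave the domain $X$, so Bob freezes any run that tries to exceed space $s$ or time $t$. This never affects a run on a string in $X$. The clock takes $O(s+\log n)$ bits: a halting run never repeats a configuration, so we may assume $t\le n2^{O(s)}$.

\subsection{Proof of Theorem~\ref{thm:main}}

Every weight lies in $[0,1)$. We will use the following consequence twice:
\begin{equation}\label{eq:slow}
\text{$c<1$ just after a reset, and $c$ grows by less than $1$ per block.}
\end{equation}

\subsubsection{Algorithmic Complexity}

\begin{lemma}\label{lem:complexity}
The length, space and time are as stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
\emph{Length.} We have $n\le h^v\le hn$, so~\eqref{eq:params} gives $n\le N\le(h^2n)^{1+\delta/2}=O_{\eps,\delta}(n^{1+\delta})$. Multiplying by $M=2n/\beta$ gives both bounds on $m$. Alice can compute $\enc(x)$ in polynomial time by interpolation.

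\emph{Space.} Bob stores one clocked run of $A$, the curve, two views, a constant number of polynomials and counters, and the workspace of $\DEC$. The counter $c$ is an integer multiple of $\beta/(4q(q-1))$ in $[0,M]$, so he can store it exactly. The total is $O(s)+\poly(q)$ bits.

\emph{Time.} Before each block, Bob computes and sorts the at most $2q^2$ positions that he will record, using $\poly(q)$ time and space. He counts down the gaps between them at constant amortized cost per bit. Apart from running $A$, a block thus costs $O(N)+\poly(q)=O_{\eps,\delta}(N)$ time. At most one run of $A$ follows each reset, and by~\eqref{eq:slow} it starts only after $n$ or more blocks with no further reset. Hence there are at most $M/n=2/\beta$ runs, each costing $O(t)$.
\end{proof}

\subsubsection{Correctness}

Fix $x\in X$ and $z=w_1\cdots w_M$ with $\Delta(z,\enc(x))\le\frac14-\eps$. The error rates $\eta_b=\Delta(w_b,\LDC(x))$ then have average at most $\frac14-\eps$. By Lemma~\ref{lem:sample} and a union bound, with probability at least $1-Mn2^{-k}\ge1-2^{-\log^2n}$ the curve satisfies
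\begin{equation}\label{eq:good}
\big|\Delta(\view_i(w_b),C(g_i))-\eta_b\big|\le\beta\qquad\text{for all }b\in[M]\text{ and }i\in[n].
\end{equation}
Since~\eqref{eq:good} covers all pairs $(b,i)$, it does not matter that Bob's choice of views depends on $\gamma$. Fix any such $\gamma$. The algorithm is now deterministic, and we show that it outputs $A(x)$.

The true tag is $g_1$. Call block $b$ \emph{reliable} if $\tau_b=g_1$ and $\mu_b>0$.

\begin{lemma}\label{lem:reliable}
If block $b$ is reliable, then $\DEC(\view_i(w_b))=g_i$ for every $i\in[n]$.
\end{lemma}

\begin{proof}
Reliability gives $\Delta(\view_1(w_b),C(g_1))<\rho$. Applying~\eqref{eq:good} to views $1$ and $i$, we get
\[
\Delta(\view_i(w_b),C(g_i))<\rho+2\beta=\tfrac14-\beta<\tfrac{1-\beta}{4},
\]
so Theorem~\ref{thm:gmd} applies.
\end{proof}

\begin{lemma}\label{lem:vote}
At the end of the stream, $\lead=g_1$ and $c\ge2n$.
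\end{lemma}

We prove Lemma~\ref{lem:vote} in Section~\ref{sec:vote}, after using it to finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:vote}, there is a last reset, and it sets $\lead=g_1$ and $i=0$. From then on, only reliable blocks increase $c$ or feed $A$. By Lemma~\ref{lem:reliable}, each bit fed is $g_{i+1}(0)=x_{i+1}$, the correct next bit.

It remains to see that all $n$ bits are fed. After the last reset, $c$ goes from below $1$ to at least $2n$. Consider the last moment at which $c\le n$. By~\eqref{eq:slow}, at least $n$ later blocks increase $c$. Each of them is reliable and leaves $c>n$, so it feeds a bit unless $i=n$ already. The final run of $A$ therefore reads exactly $x_1,\dots,x_n$, and Bob outputs $A(x)$. Lemma~\ref{lem:complexity} gives the remaining claims.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:vote}}\label{sec:vote}

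Let $d_b=\Delta(\view_1(w_b),C(g_1))$. Define the signed weight $\sigma_b$ to be $\mu_b$ if $\tau_b=g_1$, and $-\mu_b$ otherwise. We claim that
\[
\sigma_b\ge\rho-d_b.
\]
If $\tau_b=g_1$, this follows from the definition of $\mu_b$. If $\tau_b\ne g_1$, then $d_b\ge\rho$ by Theorem~\ref{thm:gmd}. Also, \eqref{eq:dist} and the triangle inequality give $\Delta(\view_1(w_b),C(\tau_b))\ge2\rho-d_b$. Hence $\mu_b\le d_b-\rho$, as claimed. Since $d_b\le\eta_b+\beta$ by~\eqref{eq:good}, summing over the blocks gives
\[
\sum_{b=1}^M\sigma_b\ \ge\ M\Big(\rho-\beta-\frac14+\eps\Big)\ =\ M(\eps-4\beta)\ \ge\ \beta M\ =\ 2n.
\]

Now let $\Phi=c$ when $\lead=g_1$, and $\Phi=-c$ otherwise. Initially $\Phi=0$. Block $b$ adds at least $\sigma_b$ to $\Phi$, as the following cases show. Here $\lead$ and $c$ denote the values before the block.
\begin{itemize}
\item If $\lead=g_1$, then $\Phi$ goes from $c$ to $c+\sigma_b$, whether or not there is a reset.
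\item If $\lead\ne g_1$ and $\tau_b=g_1$, then $\Phi$ goes from $-c$ to $-c+\mu_b$, whether or not there is a reset.
\item If $\lead\ne g_1$ and $\tau_b\ne g_1$, then the leader remains different from $g_1$ and the counter grows by at most $\mu_b$. So $\Phi$ falls by at most $\mu_b$.
\end{itemize}
Thus $\Phi\ge2n$ at the end of the stream. As $c\ge0$, this means that $\lead=g_1$ and $c\ge2n$. \qed

\end{document}
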